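\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\rem}{\mathrm{Rm}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nonremovable point singularities of Einstein metrics with bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that an isolated singularity of an Einstein metric need not be
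removable, even if the curvature is bounded and the singular point has a
neighbourhood homeomorphic to a ball. There is a hyperk\"ahler metric on
$S^4\setminus\{p\}$ with arbitrarily small curvature, finite volume and
almost Euclidean Sobolev constant, whose completion is $S^4$ and for which
$p$ is not an orbifold point. There are similar K\"ahler--Einstein examples
for every Einstein constant and every complex dimension $m\ge2$. Without the
Einstein equation we obtain examples of almost constant curvature on every
closed manifold of dimension $n\ge3$. This gives a negative answer to a
question of Sun and Zhang, already on the punctured ball. It also shows that
the upper volume bound in the removable singularity theorem of Bando, Kasue
and Nakajima cannot be dropped.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected, incomplete Riemannian manifold of dimension
$n\ge3$. We are mainly interested in solutions of the Einstein equation
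\begin{equation}\label{eq-einstein}
\ric(g)=\lambda g .
\end{equation}

\begin{definition}
The metric $g$ has an {\it isolated singularity} if its metric completion is
locally compact and is obtained by adding one point $p$. The singularity is
{\it removable} if a neighbourhood of $p$ is isometric to an open set in a
Riemannian orbifold. We allow the orbifold metric to be merely continuous.
\end{definition}

At a removable singularity we have, for some $V$ and all small $r$,
\begin{equation}\label{eq-upper}
\vol B(p,r)\le Vr^n .
\end{equation}
Removal of singularities is a basic step in the compactness theory of
Einstein metrics, due to Anderson (\cite{An}), Bando, Kasue and Nakajima
(\cite{BKN}) and Tian (\cite{Ti}). For Yang--Mills fields in dimension four,
finite energy is enough (\cite{Uh}). Theorem 5.1 of \cite{BKN} makes three
analytic assumptions near $p$: that $\int|\rem|^{n/2}<\infty$, that
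(\ref{eq-upper}) holds, and that the Sobolev inequality
\begin{equation}\label{eq-sobolev}
\|v\|_{L^{2n/(n-2)}}^2\le C_S\|\nabla v\|_{L^2}^2
\end{equation}
holds for functions with compact support in the smooth part. Later results
also bound the volume near the singular set. This is the case for the theorem
of Tian and Viaclovsky on critical metrics (\cite{TV}) and for the
characterization of Einstein $4$-orbifolds by Honda and Sun (\cite{HS}). In
\cite{DWWW} and \cite{AS} the metric is assumed to be uniformly equivalent to
a smooth one. Smith and Yang (\cite{SY}) treated metrics whose curvature blows
up slowly, under additional hypotheses, by constructing an exponential map
at $p$.

In their work on collapsing hyperk\"ahler metrics, Sun and Zhang
(\cite{SZ}, Question 4.13) asked whether an isolated singularity with
{\it bounded} sectional curvature is always an orbifold point when $n\ge3$.
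Some restriction on the topology is needed, as the following example shows
(it may well be known to experts). Take $dr^2+r^2d\theta^2+|dx|^2$ on
$(0,\infty)\times T^{n-1}$, where $(\theta,x)$ are linear coordinates and the
$\theta$-lines are dense in the torus. This metric is flat. A long
$\theta$-segment is as dense as we like and has length $O(r)$, so the torus
shrinks to a point as $r\to0$. On the other hand, if $M$ is flat and simply
connected, the developing map is a covering over the complement of the image
of $p$, and so $M=\R^n\setminus\{0\}$. The essential case of the question is
therefore that of a punctured ball.

We will show that the answer is negative in this case too, even for
hyperk\"ahler metrics. We write $C_S(U)$ for the best constant in
(\ref{eq-sobolev}) among $C^1$ functions with compact support in the interior
of $U$.

\begin{theorem}\label{thm-sphere}
For every $\epsilon>0$ there is a hyperk\"ahler metric $g$ on
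$M=S^4\setminus\{p\}$, whose metric completion is homeomorphic to $S^4$ by a
map extending the identity, such that
\begin{enumerate}
\item[(a)] $|\rem(g)|<\epsilon$ and $\vol(M)\le\pi^2/2+\epsilon$,
\item[(b)] $C_S(M)\le C_S(\R^4)+\epsilon$,
\item[(c)] for some sequence $r_j\to0$,
\begin{equation}\label{eq-lower}
\vol B(p,r_j)\ge \frac{r_j}{|\log r_j|}.
\end{equation}
\end{enumerate}
In particular, the singularity is not removable.
\end{theorem}

By (\ref{eq-lower}), no neighbourhood of $p$ is even bi-Lipschitz to an open
set in a Riemannian orbifold. The first and third assumptions of \cite{BKN}
hold, so they do not imply the second, and the second cannot be omitted.
Theorem \ref{thm-sphere} is a special case of a general statement, for which
we need some terminology.

\begin{definition}
A {\it K\"ahler--Einstein domain} is a compact connected domain $\Omega$, with
smooth, nonempty, connected boundary, in a K\"ahler manifold satisfying
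(\ref{eq-einstein}). The ambient manifold need not be complete. Let $\cC$ be
an open $O(n)$-invariant set of algebraic curvature tensors on $\R^n$. A metric
has {\it curvature in $\cC$} on a set if at each point of that set its
curvature tensor, written in an orthonormal frame, lies in $\cC$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $(\Omega,g_0)$ be a K\"ahler--Einstein domain of complex dimension $m\ge2$
with curvature in $\cC$. Let $k\in\mathbb N$ and $\epsilon>0$. Then $\Omega$,
with its complex structure, is a domain in a K\"ahler--Einstein manifold
$(M,g)$ with the same Einstein constant $\lambda$, such that
\begin{enumerate}
\item[(a)] $M\setminus\inte\Omega$ is diffeomorphic to
$\partial\Omega\times[0,\infty)$ and has diameter less than $\epsilon$, and the
metric completion of $M$ is its one-point compactification $M\cup\{p\}$,
\item[(b)] $g$ has curvature in $\cC$ on all of $M$,
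\item[(c)] $\|g-g_0\|_{C^k(\Omega)}<\epsilon$, and if $\lambda=0$ then $g$ and
$g_0$ have the same volume form on $\Omega$,
\item[(d)] $\vol(M,g)\le\vol(\Omega,g_0)+\epsilon$ and
$C_S(M,g)\le C_S(\Omega,g_0)+\epsilon$,
\item[(e)] (\ref{eq-lower}) holds for some sequence $r_j\to0$.
\end{enumerate}
\end{theorem}

Taking for $\Omega$ a ball in a complex space form gives nonremovable
singularities on the punctured ball for all $m\ge2$ and all $\lambda$. Other
choices show that very little survives of the usual topological restrictions.

\begin{corollary}\label{cor-topology}
Every closed connected spin $4$-manifold is homeomorphic to the completion of
a hyperk\"ahler metric of bounded curvature on the complement of one point.
Every closed connected orientable $3$-manifold is the link of an isolated
singularity of a hyperk\"ahler metric of bounded curvature.
\end{corollary}

Our method does not produce Einstein metrics in odd dimensions. The question
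of Sun and Zhang does not involve (\ref{eq-einstein}), however, and a softer
argument answers it in all dimensions.

\begin{theorem}\label{thm-all}
Let $N$ be a closed connected manifold of dimension $n\ge3$, and let $p\in N$,
$c\in\R$ and $\epsilon>0$. There is a metric on $N\setminus\{p\}$ with
sectional curvature in $(c-\epsilon,c+\epsilon)$, finite volume and finite
Sobolev constant, whose completion is $N$ with its given topology, and which
satisfies (\ref{eq-lower}) for some sequence $r_j\to0$.
\end{theorem}

The proof of Theorem \ref{thm-main} has four steps.
\begin{enumerate}
\item We show that a K\"ahler metric which solves the Monge--Amp\`ere equation
to second order along a compact set can be made Einstein near that set, with
a small change of curvature.
\item We construct a shortcut between two nearby points of $\partial\Omega$.
The segment between them is identified with most of a Hopf fibre, of length
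$\tau$, over a sphere of radius $L=\tau^{1/4}$. The rest of the fibre is the
shortcut. The twisting of the bundle changes the curvature by only
$O(\tau/L^3)$, as at the end of the Taub--NUT metric (\cite{GH}).
\item Many shortcuts make the diameter of $\partial\Omega$ small. Since a Hopf
fibre is contractible in $S^3$, they all fit into a collar of
$\partial\Omega$. We obtain a larger domain with the same topology.
\item We repeat this and pass to the limit. The scheme is similar to that of
Nadirashvili (\cite{Na}), who used Runge approximation to make distances near
a boundary long, whereas we make them short.
\end{enumerate}

\section{Approximate solutions of the K\"ahler--Einstein equation}

In this section we prove two lemmas on correcting a K\"ahler metric. Until
the last section, $n=2m\ge4$ and $\lambda$ are fixed. Put $\kappa=\lambda/2$
and $dd^c=\frac i2\partial\bar\partial$, so that $dd^c|z|^2$ is the Euclidean
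K\"ahler form.

A {\it defect} of a K\"ahler form $\omega$ is a smooth real function $F$ with
$\ric(\omega)-\lambda\omega=-2dd^cF$. The metric is Einstein on any open set
where a defect vanishes. If $\omega=dd^cu$ in a holomorphic chart, then
$$F[u]=\log\det(u_{j\bar k})+\kappa u$$
is a defect. If $F$ is a defect of $\omega$ and $\omega+dd^c\phi>0$, then
\begin{equation}\label{eq-defect}
F_\phi=F+\log\frac{(\omega+dd^c\phi)^m}{\omega^m}+\kappa\phi
\end{equation}
is a defect of $\omega+dd^c\phi$. A function {\it vanishes to second order} on
a set if it vanishes there together with all its first and second derivatives.

\begin{lemma}\label{lem-approx}
Let $(X,\omega)$ be a connected K\"ahler manifold with a defect $F$ that
vanishes to second order on a compact set $K\neq X$. There are smooth functions
$\phi_\delta$ on a fixed neighbourhood of $K$ such that $F_{\phi_\delta}=0$ on
a smaller neighbourhood of $K$, depending on $\delta$. As $\delta\to0$ we have
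$\phi_\delta\to0$ in $C^4$, and in $C^\infty$ on compact subsets of $\inte K$.
\end{lemma}

\begin{proof}
Choose a compact connected domain $N$ with smooth nonempty boundary and
$K\subset\inte N$. Fix $\alpha\in(0,1)$. The map $\phi\mapsto F_\phi-F$ is
smooth from a neighbourhood of $0$ in $C^{4,\alpha}(N)$ to $C^{2,\alpha}(N)$.
Its differential at $0$ is $\mathcal L=\frac14\Delta+\kappa$, with no boundary
condition.

We claim that $\mathcal L$ is onto. Its range contains the range of the
Dirichlet problem, which is the $L^2$-orthogonal complement of the finite
dimensional Dirichlet kernel. If $\mathcal L$ were not onto, some $w\ne0$ in
that kernel would be orthogonal to the whole range. Green's formula would give
$\int_{\partial N}\phi\,\partial_\nu w=0$ for all $\phi$, so $w$ would have
zero Cauchy data. Its extension by zero across $\partial N$ would then be a
solution, contradicting unique continuation (\cite{Ar}). So $\mathcal L$ is
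onto, and a finite rank modification of the Dirichlet Green operator is a
bounded right inverse. By the inverse function theorem, $F_\phi-F=f$ has a
solution with $\|\phi\|_{C^{4,\alpha}}\le C\|f\|_{C^{2,\alpha}}$ for all small
$f$.

Let $\chi_\delta$ be equal to $1$ near $K$ and supported in the
$\delta$-neighbourhood of $K$, with $|\nabla^j\chi_\delta|\le C_j\delta^{-j}$.
Taylor's formula gives $|\nabla^jF|\le C\delta^{3-j}$ on that neighbourhood
for $j\le3$. Hence
$$\|\chi_\delta F\|_{C^2}\le C\delta,\qquad \|\chi_\delta F\|_{C^3}\le C,\qquad
\|\chi_\delta F\|_{C^{2,\alpha}}\le C\delta^{1-\alpha}.$$
Let $\phi_\delta$ be the solution for $f=-\chi_\delta F$. Then
$F_{\phi_\delta}=(1-\chi_\delta)F$ vanishes near $K$, and $\phi_\delta\to0$ in
$C^{4,\alpha}$. By elliptic regularity $\phi_\delta$ is smooth in $\inte N$.
On $\inte K$ we have $f=0$, so interior Schauder estimates give convergence of
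all derivatives there.
\end{proof}

The second lemma makes a defect vanish to second order on a hypersurface, by
the first three steps of the formal Cauchy--Kovalevskaya expansion. In the
next section all objects depend on a small parameter $L$. Given a chart and a
scale $\rho\in(0,L]$, we write $f=O_*(\rho^a)$ at a point if
$$|\partial^kf|\le C_k\rho^{a-k}\quad\mbox{for all }k\ge0$$
there, with $C_k$ independent of $L$ and of the point. The usual rules for
products, and for composition with fixed smooth functions, follow by dilating
the coordinates by $1/\rho$.

\begin{lemma}\label{lem-jet}
Let $(W,\omega)$ be a K\"ahler manifold with a defect $F$. Let $t$ be a real
function with $dt\ne0$ on $H=\{t=0\}$. There is a smooth function $\psi$ near
$H$ such that $\omega+dd^c\psi>0$ near $H$ and $F_\psi$ vanishes to second
order on $H$. It is zero on every open set where $F=0$. Suppose moreover that
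at a point of $H$, in some holomorphic chart,
$$\omega_{j\bar k}=O_*(1),\quad(\omega_{j\bar k})\ge\tfrac12,\quad
t=O_*(\rho),\quad|dt|\ge\tfrac12,\quad F=O_*(\rho^3).$$
Then $\psi=O_*(\rho^5)$ at that point, provided $L$ is small.
\end{lemma}

\begin{proof}
Start with $\omega_0=\omega$ and $F_0=F$. For $l=0,1,2$ put
$q_l=\omega_l^{j\bar k}t_jt_{\bar k}>0$ and
$\omega_{l+1}=\omega_l+dd^c\psi_l$, and let $F_{l+1}$ be given by
(\ref{eq-defect}), where
$$\psi_0=\frac{t^2(e^{-F_0}-1)}{2q_0},\qquad
\psi_l=-\frac{t^2F_l}{(l+1)(l+2)q_l}\quad(l=1,2).$$
On $H$ we have
$(\omega_1)_{j\bar k}=\omega_{j\bar k}+(e^{-F}-1)t_jt_{\bar k}/q_0$. Its
eigenvalues with respect to $\omega$ are $e^{-F},1,\dots,1$. So $\omega_1>0$
and $F_1=0$ on $H$.

Suppose $F_l=O(t^l)$, with $l=1$ or $2$. Then
$(\psi_l)_{j\bar k}=-F_lt_jt_{\bar k}/q_l+O(t^{l+1})$. Therefore
$\omega_{l+1}=\omega_l$ on $H$, and
$$\log\frac{\omega_{l+1}^m}{\omega_l^m}=-F_l+O(t^{l+1})+O(t^{2l}).$$
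This gives $F_{l+1}=O(t^{l+1})$. Thus $\psi=\psi_0+\psi_1+\psi_2$ satisfies
$F_\psi=F_3=O(t^3)$.

The formulas show that $\psi=0$ on open sets where $F=0$. Under the last
hypothesis they give, by induction on $l$, that $\psi_l=O_*(\rho^5)$,
$\omega_{l+1}-\omega_l=O_*(\rho^3)$ and $F_{l+1}=O_*(\rho^3)$.
\end{proof}

\section{A shortcut at a boundary point}

In this section $\Omega\subset X$ is a K\"ahler--Einstein domain with curvature
in $\cC$. We fix a point $x\in\partial\Omega$, a unit vector
$e\in T_x\partial\Omega$ and a number $\eta\in(0,1/20)$. Constants may depend
on all of these. Let $\nu$ be the outward unit normal at $x$. We will prove
the following.

\begin{proposition}\label{prop-shortcut}
For every sufficiently small $\tau>0$ there is a K\"ahler manifold $\hat X$,
with a defect $F$, which is the union of two open sets $X\setminus Z$ and $W$.
Here $Z\subset B(x,\tau/2)\setminus\Omega$ is compact, and $W$ meets
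$X\setminus Z$ only inside $B(x,\tau/2)$. There is a hypersurface $H\subset W$,
and the following hold.
\begin{enumerate}
\item[(a)] On $X\setminus Z$ the K\"ahler structure is the given one and $F=0$.
\item[(b)] On $H$ the curvature is in $\cC$ and $F$ vanishes to second order.
\item[(c)] There is a smooth embedded arc $\sigma\subset H$ of length less than
$15\eta\tau$. It meets $\Omega$ only at its endpoints $x_\pm\in\partial\Omega$,
transversally, and $d(x_\pm,\exp_x(\pm\tau e/2))=2\eta\tau+o(\tau)$.
\item[(d)] The arc $\sigma$ is homotopic in $H\setminus\inte\Omega$, with fixed
endpoints, to an arc in $\partial\Omega$.
\end{enumerate}
\end{proposition}

\subsection{Coordinates with an approximate translation symmetry}

Write $z=(z',z_m)$, with $z'=(z_1,\dots,z_{m-1})$ and $z_m=s+iy$.

\begin{lemma}\label{lem-coordinates}
There are holomorphic coordinates centred at $x$ and a K\"ahler potential $u$
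such that $F[u]=0$ and
$$u=u_0(z',y)+O(|z|^5),\qquad u_0=|z'|^2+2y^2+Q_0(z',y),$$
where $Q_0$ is a real homogeneous quartic polynomial. At $x$ the metric is
Euclidean, $e=\partial/\partial s$, and $d(\re z_1)(\nu)=0$.
\end{lemma}

\begin{proof}
In K\"ahler normal coordinates there is a potential $|z|^2+Q+O(|z|^5)$, with
$Q$ real of bidegree $(2,2)$. By a unitary transformation we arrange
$e=\partial/\partial s$. Multiplying $z_1$ by a unit complex number we arrange
$d(\re z_1)(\nu)=0$. The remaining coordinate changes are tangent to the
identity.

In every monomial of $Q$ replace the factor $z_m^j\bar z_m^k$ by
$(-1)^k\binom{j+k}{j}^{-1}(z_m-\bar z_m)^{j+k}$, and take the real part of the
result. This gives a real quartic $Q_1$, independent of $s$, whose part of
bidegree $(2,2)$ is $Q$. So
$$Q-Q_1=2\,\re\Big(P_0(z)+\sum_{j=1}^m\bar z_jP_j(z)\Big),$$
with $P_0$ a holomorphic quartic and $P_1,\dots,P_m$ holomorphic cubics.
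Subtract $2\,\re P_0$ from the potential, take $z_j+P_j(z)$ as new coordinates,
and then subtract $\re z_m^2$. The potential becomes
$$u=|z'|^2+2y^2+Q_1(z',y)+O(|z|^5).$$

By the Einstein equation, $F[u]=\re\Phi$ with $\Phi$ holomorphic. The Taylor
series of $F[u]$ starts with a quadratic term which is independent of $s$. We
may therefore take $\Phi=\Phi_2+O(|z|^3)$, with $\Phi_2$ quadratic and
$\re(\partial\Phi_2/\partial z_m)=0$. It follows that $\Phi_2$ depends only on
$z'$. Finally, replace $z_1$ by
$$\int_0^{z_1}e^{\Phi/2}dz_1=z_1+(\mbox{a cubic in }z')+O(|z|^4).$$
The Jacobian of this change is $e^{\Phi/2}$, so $F[u]=0$ in the new
coordinates. The quartic term of $u$ changes by a polynomial in $z',\bar z'$.
\end{proof}

The function $F[u_0]$ is smooth near the $s$-axis, is independent of $s$, and
equals $F[u]+O(|z|^3)$. Therefore
\begin{equation}\label{eq-model}
F[u_0]=O(|z'|^3+|y|^3).
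\end{equation}

\subsection{A Hopf bundle with almost constant curvature tensor}

Put $L=\tau^{1/4}$, $\zeta=(z_1-L)/L$ and $z''=(z_2,\dots,z_{m-1})$. For
$(z',Y)\in\C^{m-1}\times\R$ let
\begin{equation}\label{eq-t}
t=\frac L2\Big(|\zeta|^2+\frac{Y^2}{L^2}-1\Big)
=-\re z_1+\frac{|z_1|^2+Y^2}{2L}.
\end{equation}
The set $\cB=\{|t|<L/10,\ |z''|<L\}$ is a neighbourhood of a two-sphere of
radius $L$ through the origin. Cover it by $\cB_-=\cB\cap\{Y<3L/5\}$ and
$\cB_+=\cB\cap\{Y>L/5\}$. On the overlap, $11/25<|\zeta|^2<6/5$. Let
$G\to\cB$ be the circle bundle obtained from $\cB_-\times\R/\tau\Z$ and
$\cB_+\times\R/\tau\Z$, with fibre coordinates $s$ and $s'$, by the gluing
$$s'=s-\frac{\tau}{2\pi}\arg\zeta .$$
Its Euler number on the two-sphere is $\pm1$. So the hypersurface
$H_G=\{t=0\}\subset G$ is the product of $S^3$ and a ball, and is simply
connected.

Fix a smooth function $\beta$ of $Y/L$ which is $0$ for $Y\le L/4$ and $1$ for
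$Y\ge L/2$. Put $\ell=\frac\tau{2\pi}\log|\zeta|$, and define
$$z_m=s+i(Y-\beta\ell)\ \mbox{ over }\cB_-,\qquad
w=s'+i(Y+(1-\beta)\ell)\ \mbox{ over }\cB_+ .$$
The functions $\beta\ell$ on $\cB_-$ and $(1-\beta)\ell$ on $\cB_+$ are smooth,
and are $O_*(L^4)$ at the scale $\rho=L$. So for small $L$ both $(z',z_m)$ and
$(z',w)$ are local coordinates. On the overlap
$$w=z_m+\frac{i\tau}{2\pi}\log\zeta\pmod\tau .$$
This transition is holomorphic and has Jacobian $1$. Thus $G$ is a complex
manifold, and $F[\,\cdot\,]$ has the same meaning in all of these charts.

The function $u_G=u_0(z',Y)$ is defined on all of $G$. In either chart let $y$
denote the imaginary part of the last coordinate. Then $Y=y+O_*(L^4)$. Since
$\partial u_0/\partial y=O_*(L)$, we get, using (\ref{eq-model}),
\begin{equation}\label{eq-G}
u_G=u_0(z',y)+O_*(L^5),\qquad F[u_G]=O_*(L^3),\qquad t=O_*(L).
\end{equation}
In particular $dd^cu_G$ is a K\"ahler form. Also $|dt|\ge1/2$ on $H_G$. Where
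$Y<L/4$ we have $Y=y$, so this part of $G$ is an open subset of
$\C^{m-1}\times\C/\tau\Z$ with the potential $u_0$.

\subsection{Attaching the bundle}

\begin{proof}[Proof of Proposition \ref{prop-shortcut}]
In the chart of Lemma \ref{lem-coordinates} define $t$ by (\ref{eq-t}) with
$Y=y$. Let $h$ be the Euclidean inner product with $\nu$, and complete
$(s,h,\re z_1)$ to orthonormal linear coordinates by $v\in\R^{n-3}$. On
$\{|z|\le\tau\}$ we have $dt=-d(\re z_1)+O(\tau/L)$. Hence $(s,h,t,v)$ are
coordinates there, in which the metric is Euclidean up to a factor $1+o(1)$.
In this region $\partial\Omega$ is a graph $h=O(\tau^2)$, and $\Omega$ lies
below it. Since $h,t,v$ do not depend on $s$, the same functions are
coordinates near the fibre of $G$ over the origin, with $s$ taken modulo
$\tau$.

Put $b=\eta\tau$ and $a=\tau/2-b$, and define
\begin{align*}
\Pi&=\{|s|<a,\ |t|<b,\ |v|<b,\ -b<h<4b\}\subset X,\\
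D&=\{|s|\le a,\ |t|\le b,\ |v|\le b,\ h=3b\}\subset G,\\
T&=\Pi\cap\{h>3b\},\qquad Z=\overline\Pi\cap\{h\ge b/2\}.
\end{align*}
Since $\eta<1/20$, we have $(a^2+18b^2)/\tau^2=1/4-\eta+19\eta^2<1/4$. So for
small $\tau$ the set $\overline\Pi$ lies in $B(x,\tau/2)$, and
$Z\cap\Omega=\emptyset$. Since $2a<\tau$, the coordinates identify $T$
biholomorphically with an open subset of $G\setminus D$.

Glue the open set $X_1=(X\setminus Z)\cup\Pi$ of $X$ to $G\setminus D$ along
$T$. If a sequence in $T$ converges in $X_1$ to a point outside $T$, the limit
lies in $\Pi\cap\{h=3b\}$, and so in $G$ the sequence converges to a point of
$D$. Thus the graph of the identification is closed in
$X_1\times(G\setminus D)$, and the result is a Hausdorff complex manifold. Let
$W_1=\Pi\cup(G\setminus D)$ be the corresponding open subset. The function $t$
is well defined on $W_1$, and we put $H=\{t=0\}\subset W_1$.

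Fix a smooth function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. On $\Pi$ let
$$u_\Pi=u+\chi(h/b)(u_0-u).$$
By Lemma \ref{lem-coordinates} and (\ref{eq-model}), at the scale $\rho=\tau$,
\begin{equation}\label{eq-box}
u_\Pi=u_0(z',y)+O_*(\tau^5),\qquad F[u_\Pi]=O_*(\tau^3),\qquad t=O_*(\tau).
\end{equation}
We have $u_\Pi=u$ for $h<b$, and $u_\Pi=u_G$ on $T$. So the given form on
$X\setminus Z$, $dd^cu_\Pi$ on $\Pi$ and $dd^cu_G$ on $G\setminus D$ define one
K\"ahler form. The functions $0$, $F[u_\Pi]$ and $F[u_G]$ define a defect of it.

Apply Lemma \ref{lem-jet} on $W_1$. We get a function $\psi$ on a neighbourhood
$W\subset W_1$ of $H$, on which the corrected form is positive. It vanishes on
$W\cap\Pi\cap\{h<b\}$, so it extends by zero to $X\setminus Z$. Let
$\hat X=(X\setminus Z)\cup W$, with the corrected form and defect. Then (a)
holds, and the defect vanishes to second order on $H$.

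By (\ref{eq-G}), (\ref{eq-box}) and Lemma \ref{lem-jet}, at each point of $H$
the corrected potential is $u_0(z',y)+O_*(\rho^5)$, where $\rho$ is $L$ or
$\tau$ and $|z'|+|y|\le CL$. Its derivatives of orders $2$, $3$ and $4$
therefore differ by $O(L)$ from those of $u$ at $x$. These derivatives
determine the metric and its curvature. Since $\cC$ is open, (b) holds for
small $\tau$.

The arc $\sigma$ lies in $\{t=0,\ v=0\}$. It starts at the point
$x_+\in\partial\Omega$ with $s=a-b$, and rises through $\Pi$ and $T$ to the
height $h=5b$ in $G$. It then follows the fibre with $s$ increasing from $a-b$
to $\tau-(a-b)$, an increase of $4b$. Modulo $\tau$ we now have $s=-(a-b)$, so
it can descend through $T$ and $\Pi$ to a point $x_-\in\partial\Omega$. Its
length is $(14+o(1))b$. Rounding the two corners gives (c).

Finally, $H\setminus\inte\Omega$ is the union of the relatively open sets
$(H\cap\Pi)\setminus\inte\Omega$ and $H_G\setminus D$. The first set is
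contractible, and so is the intersection $H\cap T$. The set $D\cap H_G$ is
compact and convex in a coordinate box of $H_G$. Hence $H_G\setminus D$ is
homotopy equivalent to the complement of a point in $H_G$, which is simply
connected because $\dim H_G\ge3$. By van Kampen's theorem
$H\setminus\inte\Omega$ is simply connected. Since $x_\pm$ are joined by an arc
in $H\cap\partial\Omega$, this proves (d).
\end{proof}

\section{Shrinking the boundary of a domain}

In this section we combine many shortcuts and obtain the inductive step. The
following lemma will control the Sobolev constant.

\begin{lemma}\label{lem-sobolev}
Let $\Omega\subset\Omega_i\subset\Omega^*$ be compact connected domains with
smooth nonempty boundary in a Riemannian manifold of dimension $n\ge3$. If
$\vol(\Omega_i\setminus\Omega)\to0$, then $C_S(\Omega_i)\to C_S(\Omega)$.
\end{lemma}

\begin{proof}
Clearly $C_S(\Omega_i)\ge C_S(\Omega)$. Testing on small balls shows that
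$C_S(\Omega)\ge C_S(\R^n)$. Put $q=2n/(n-2)$, and choose $v_i$ supported in
$\inte\Omega_i$ with $\|\nabla v_i\|_2=1$ and
$\|v_i\|_q^2\ge C_S(\Omega_i)-1/i$. Along a subsequence, $v_i\to v$ weakly in
$H^1_0(\Omega^*)$, strongly in $L^2$ and almost everywhere. The limit vanishes
almost everywhere outside $\Omega$, so $v\in H^1_0(\Omega)$.

Let $w_i=v_i-v$. Aubin's inequality (\cite{Au}) says that for every $\theta>0$,
$$\|w_i\|_q^2\le(C_S(\R^n)+\theta)\|\nabla w_i\|_2^2+C_\theta\|w_i\|_2^2 .$$
The Brezis--Lieb lemma (\cite{BL}) gives
$\|v_i\|_q^q=\|v\|_q^q+\|w_i\|_q^q+o(1)$. Since $q>2$,
$$\|v_i\|_q^2\le\|v\|_q^2+\|w_i\|_q^2+o(1)\le
C_S(\Omega)\big(\|\nabla v\|_2^2+\|\nabla w_i\|_2^2\big)+o(1).$$
The right hand side tends to $C_S(\Omega)$. The argument applies to every
subsequence, which proves the lemma.
\end{proof}

\begin{proposition}\label{prop-step}
Let $(\Omega,g)$ be a K\"ahler--Einstein domain with curvature in $\cC$, and let
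$k\in\mathbb N$ and $\epsilon>0$. Then $\Omega$, with its complex structure, lies
in the interior of a K\"ahler--Einstein domain $(\Omega',g')$ with the same
$\lambda$ and with curvature in $\cC$, such that the following hold for
$A=\Omega'\setminus\inte\Omega$.
\begin{enumerate}
\item[(a)] $A$ is diffeomorphic to $\partial\Omega\times[0,1]$.
\item[(b)] $\|g'-g\|_{C^k(\Omega)}<\epsilon$. If $\lambda=0$, the volume forms of
$g$ and $g'$ agree on $\Omega$.
\item[(c)] $\vol(\Omega',g')<\vol(\Omega,g)+\epsilon$ and
$C_S(\Omega',g')<C_S(\Omega,g)+\epsilon$.
\item[(d)] Any two points of $\partial\Omega$ are joined in $A$ by a path of
$g'$-length less than $\epsilon$.
\item[(e)] Every point of $A$ is joined in $A$ to $\partial\Omega'$ by a path of
$g'$-length less than $\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: the shortcuts.} Put $\epsilon'=\epsilon/10$. Choose a smooth
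embedded arc $\Gamma\subset\partial\Omega$ which is $\epsilon'$-dense for the
intrinsic distance of $\partial\Omega$. Choose $\eta\in(0,1/20)$ with
$22\eta\,\mathrm{length}(\Gamma)<\epsilon'$.

Let $x$ be an interior point of $\Gamma$ and $e$ its unit tangent. For all
sufficiently small $\tau$, Proposition \ref{prop-shortcut} applies, and the
closed ball $\overline B(x,\tau/2)$ meets $\Gamma$ in a subarc of length
$(1+o(1))\tau<\epsilon'$. The ends of this subarc are joined to $x_\pm$ in
$\partial\Omega$ by paths of length less than $3\eta\tau$. Together with
$\sigma$ these form a path of length less than $21\eta\tau$, which is at most
$22\eta$ times the length of the subarc.

Apply the Vitali covering theorem to these balls and the length measure on
$\Gamma$. We get finitely many disjoint balls which cover $\Gamma$ except for a
set of length less than $\epsilon'$. Since they are disjoint, we can carry out
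Proposition \ref{prop-shortcut} in all of them at once. This gives a K\"ahler
manifold $\hat X\supset\Omega$ with a defect $F$, and disjoint arcs $\sigma_j$.

Replacing the subarcs of $\Gamma$ by the paths above gives a path of length
less than $2\epsilon'$. Every point of $\partial\Omega$ can be joined to it in
$\partial\Omega$ by a path of length at most $2\epsilon'$. So any two points of
$\partial\Omega$ are joined in $\partial\Omega\cup\bigcup\sigma_j$ by a path of
length less than $6\epsilon'$.

{\it Step 2: the Einstein equation.} Let $K\subset\hat X$ be the union of a
thin compact neighbourhood of $\Omega$ and the images of the homotopies in
Proposition \ref{prop-shortcut}(d). On $K$ the curvature is in $\cC$ and $F$
vanishes to second order. Apply Lemma \ref{lem-approx} to the component of
$\hat X$ containing $K$, with $\delta$ small. We obtain a K\"ahler--Einstein
metric $g'$ with curvature in $\cC$ on an open neighbourhood $X'$ of $K$.

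Since $\Omega\subset\inte K$, we may assume that the estimate in (b) holds. The
statement on volume forms follows from (\ref{eq-defect}), because
$F=F_\phi=0$ on $\Omega$. We may also assume that the paths of Step 1 have
$g'$-length less than $\epsilon$, and that the volume and Sobolev constant of
$\Omega$ change by less than $\epsilon/2$. From now on $g'$ is fixed.

{\it Step 3: a collar containing the shortcuts.} Choose a collar
$\iota:\partial\Omega\times[0,1]\to X'\setminus\inte\Omega$. Each $\sigma_j$ is
homotopic in $X'\setminus\inte\Omega$ to an arc in $\partial\Omega$. Push these
arcs and homotopies off $\partial\Omega$ and put the arcs in general position.
We get disjoint embedded arcs $\sigma_j'$ in
$\iota(\partial\Omega\times[0,1/2))$ which agree with $\sigma_j$ near the
endpoints. They are homotopic to $\sigma_j$ by homotopies which are stationary
near the endpoints and otherwise avoid $\Omega$.

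In dimension $n\ge4$ a generic homotopy between embeddings of a compact
$1$-manifold is an isotopy. By the isotopy extension theorem (\cite{Hi},
Chapter 8) there is a diffeomorphism, with compact support in
$X'\setminus\Omega$, which takes every $\sigma_j'$ to $\sigma_j$. Composing
$\iota$ with it, we may assume that
$$\bigcup\sigma_j\subset\iota(\partial\Omega\times[0,1/2)).$$

{\it Step 4: making the collar thin.} Let $E\subset\partial\Omega$ be the
projection of $\bigcup\sigma_j$ along the collar. It is compact and has measure
zero. For a smooth function $f:\partial\Omega\to(0,1/2]$ with $f=1/2$ on $E$,
put
$$A=\{\iota(\xi,r)\ |\ 0\le r\le f(\xi)\},\qquad\Omega'=\Omega\cup A .$$
Then (a) and (d) hold. By taking $f$ small outside a small neighbourhood of
$E$ we can make $\vol(A)$ as small as we like. Lemma \ref{lem-sobolev} then
gives (c).

The intrinsic $\epsilon$-balls of the compact manifold
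$\iota(\partial\Omega\times[0,1])$ have volume at least some $v_0>0$. If
$\vol(A)<v_0$, none of them is contained in $A$. So from every point of $A$
some path in the collar of length less than $\epsilon$ leaves $A$. It can do so
only through $\partial\Omega'$, which proves (e).
\end{proof}

\section{Metric structure of the limit}\label{sec-limit}

In this section we iterate Proposition \ref{prop-step} and identify the
completion of the resulting manifold.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Start with $(\Omega_0,g_0)=(\Omega,g_0)$, and suppose that $(\Omega_j,g_j)$ has
been constructed. Let $U_j(r)$ be the set of points of $\Omega_j$ within
$g_j$-distance $r/4$ of $\partial\Omega_j$. As $r\to0$ its volume is asymptotic
to a positive multiple of $r$. So we can choose $r_j<2^{-j-1}$ with
\begin{equation}\label{eq-collar}
\vol_{g_j}U_j(r_j)\ge 2^nr_j/|\log r_j| .
\end{equation}
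Apply Proposition \ref{prop-step}, with $k+j$ and $\epsilon_j$ in place of $k$
and $\epsilon$, to get $(\Omega_{j+1},g_{j+1})$. We require
$$\epsilon_0<\epsilon/10,\qquad \epsilon_{j}\le\epsilon_{j-1}/2,\qquad
\epsilon_j<r_j/20 .$$

Each $\Omega_j$ is compact and $\cC$ is open. So by taking the $\epsilon_j$
successively small enough we can also arrange the following. The metrics $g_j$
converge smoothly on compact subsets of the complex manifold
$M=\bigcup\Omega_j$ to a metric $g$. This metric has curvature in $\cC$,
satisfies $\|g-g_0\|_{C^k(\Omega)}<\epsilon$, and
\begin{equation}\label{eq-compare}
\tfrac14g_j\le g\le4g_j\quad\mbox{on }\Omega_j,\mbox{ for every }j.
\end{equation}
The limit is K\"ahler--Einstein, and (b) and (c) hold. The bounds of Proposition
\ref{prop-step}(c) pass to the limit on each compact set and for each compactly
supported function. This gives (d).

Put $A_j=\Omega_{j+1}\setminus\inte\Omega_j$. These are consecutive product
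cobordisms, so $M\setminus\inte\Omega$ is diffeomorphic to
$\partial\Omega\times[0,\infty)$. We now measure distances with $g$. By
Proposition \ref{prop-step}(d), (e) and (\ref{eq-compare}), every point of $A_j$
is within $2\epsilon_j$ of $\partial\Omega_{j+1}$, and
$\diam(\partial\Omega_{j+1})\le2\epsilon_{j+1}$. Hence
$\diam(A_j)\le5\epsilon_j$. Since $A_j$ meets $A_{j+1}$,
\begin{equation}\label{eq-diam}
\diam(M\setminus\inte\Omega_j)\le\sum_{l\ge j}5\epsilon_l\le10\epsilon_j .
\end{equation}

By (\ref{eq-diam}), all sequences which leave every compact subset of $M$ are
Cauchy, and any two of them are equivalent. Every other sequence has a
subsequence converging in $M$. So the completion is compact and is obtained by
adding exactly one point $p$. It is therefore the one-point compactification,
and (a) is proved.

By (\ref{eq-compare}) and (\ref{eq-diam}), each point of $U_j(r_j)$ is within
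$r_j/2+10\epsilon_j<r_j$ of $p$. Now (e) follows from (\ref{eq-collar}) and
(\ref{eq-compare}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sphere} and Corollary \ref{cor-topology}]
Let $\Omega$ be a compact connected $4$-manifold with nonempty connected
boundary, immersed in $\C^2$. With the induced flat structure it is a
K\"ahler--Einstein domain. Apply Theorem \ref{thm-main} with
$\cC=\{|\rem|<\epsilon\}$. By part (c), the holomorphic form $dz_1\wedge dz_2$
has constant $g$-norm on $\Omega$, so it is parallel there. The canonical bundle
of $M$ is flat, and the inclusion of $\Omega$ is a homotopy equivalence. So the
form extends to a parallel form on $M$, and $g$ is hyperk\"ahler.

Taking for $\Omega$ the unit ball, whose volume is $\pi^2/2$, gives Theorem
\ref{thm-sphere}.

A compact connected spin $4$-manifold with nonempty boundary is parallelizable,
so it immerses in $\R^4$ (\cite{Hi2}). The first statement of Corollary
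\ref{cor-topology} follows by removing an open ball from the given manifold.
The second follows because every closed orientable $3$-manifold bounds a
compact spin $4$-manifold.
\end{proof}

\section{Almost constant curvature in every dimension $n\ge3$}

In this section we prove Theorem \ref{thm-all}. Let $\cC$ be the set of
curvature tensors whose sectional curvatures lie in $(c-\epsilon,c+\epsilon)$.
It is open and convex. Step 4 of Proposition \ref{prop-step} and the iteration
in Section \ref{sec-limit} use neither the complex structure nor the Einstein
equation. We replace Steps 1--3 by the following theorem of Gromov
(\cite{Gr}; see \cite{EM}, Section 7.2).

\begin{theorem}[Gromov]\label{thm-gromov}
Let $\mathcal R$ be an open, diffeomorphism invariant condition on the $2$-jets
of Riemannian metrics on an open manifold $V$. Let $K\subset V$ be a closed set
such that every component of $V\setminus K$ has an exit to infinity. Suppose
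that the $2$-jet of a metric defined near $K$ extends to a continuous section
of $\mathcal R$ over $V$. Then there is a metric on $V$ which satisfies
$\mathcal R$ and agrees with the given one near $K$.
\end{theorem}

For the condition $\rem\in\cC$, any metric satisfying it near $K$ has such an
extension of its $2$-jet. Indeed, extend the metric arbitrarily from a smaller
neighbourhood of $K$. Using a cut off function, interpolate between its
curvature tensor near $K$ and the tensor of constant curvature $c$ elsewhere.
The result lies in $\cC$ by convexity. The $2$-jets with a prescribed $1$-jet
and a prescribed curvature tensor form a nonempty affine space, so a partition
of unity gives the section.

\begin{lemma}\label{lem-soft}
Let $(\Omega,g)$ be a compact connected manifold of dimension $n\ge3$, with
nonempty connected boundary and curvature in $\cC$, and let $\delta>0$. Then
$g$ extends to a metric with curvature in $\cC$ on
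$V=\Omega\cup(\partial\Omega\times[0,\infty))$ with the following property.
There are finitely many arcs $\sigma_j\subset\partial\Omega\times[0,1/2)$ such
that any two points of $\partial\Omega$ are joined in
$\partial\Omega\cup\bigcup\sigma_j$ by a path of length less than $\delta$.
\end{lemma}

\begin{proof}
Extend $g$ to a neighbourhood of $\Omega$. Choose a $\delta/4$-dense set
$x_1,\dots,x_J$ in $\partial\Omega$. Choose further points $x_j'$ within
$\delta/(4J)$ of $x_j$ in $\partial\Omega$, so that all $2J$ points are
distinct. Join $x_j'$ to $x_{j+1}$ by disjoint embedded arcs $\sigma_j$ in
$\partial\Omega\times[0,1/2)$, which meet $\Omega$ only at their endpoints and
are geodesics normal to $\partial\Omega$ near them.

Parametrize $\sigma_j$ by $\theta\in[0,\delta/(4J)]$, using $g$-arclength near
both ends. Choose tubular coordinates $(\theta,v)$ which are Fermi coordinates
of $g$ near both ends. There $g=g_E+O(|v|^2)$, where $g_E$ is the Euclidean
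metric. For any metric of this form, the curvature at $(\theta,0)$ is a linear
function of the term quadratic in $v$ at that value of $\theta$.

Let $q(v)$ be the quadratic term of $g$ at $\theta=0$. Patch $g$, near the two
ends, with $g_E+q(v)$, in the middle, by a partition of unity in $\theta$.
Along $\sigma_j$ the curvature of the patched metric is a convex combination of
elements of $\cC$, and $\sigma_j$ has length $\delta/(4J)$.

We now have a metric with curvature in $\cC$ near
$K=\Omega\cup\bigcup\sigma_j$. The points $x_1,\dots,x_J$ lie on a path in
$\partial\Omega\cup\bigcup\sigma_j$ of length less than $\delta/2$, which gives
the required bound. Since $n\ge3$, the set $V\setminus K$ is connected, and it
contains the end of $V$. Theorem \ref{thm-gromov} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
Let $\Omega$ be the complement in $N$ of an open ball around $p$. Theorem
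\ref{thm-gromov}, with $V=N\setminus\{p\}$ and $K=\emptyset$, gives a metric on
$\Omega$ with curvature in $\cC$. Lemma \ref{lem-soft}, followed by Step 4,
proves Proposition \ref{prop-step} for Riemannian domains with curvature in
$\cC$, with $g'=g$ on $\Omega$. The iteration of Section \ref{sec-limit} then
gives a metric with curvature in $\cC$, finite volume and finite Sobolev
constant on a manifold diffeomorphic to $N\setminus\{p\}$. It satisfies
(\ref{eq-lower}), and its completion is the one-point compactification, which
is $N$.
\end{proof}

\end{document}
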